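\documentclass[twocolumn,tightenlines,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\GeV}{\ensuremath{\,\text{GeV}}}
\newcommand{\MeV}{\ensuremath{\,\text{MeV}}}
\newcommand{\TeV}{\ensuremath{\,\text{TeV}}}
\newcommand{\Eq}[1]{Eq.~\eqref{eq:#1}}

\begin{document}

\title{Two Asymmetries from a Dark Phase Transition without a Dark Photon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dark first-order phase transition can create the baryon asymmetry and asymmetric dark matter together. The minimal renormalizable model of Hall, Konstandin, McGehee and Murayama has gauge group $SU(3)\times SU(2)\times U(1)$, needs a sub-GeV dark photon, and gives a dark matter mass of $1.36$ or $1.63$ GeV. We show that $SU(3)\times SU(2)$ suffices, with no added field, because dark pions can decay by CP-violating mixing with the Higgs boson. Nucleosynthesis then bounds the invisible Higgs branching ratio from \emph{below}, at about $0.2\%$ for our reference spectrum. We also find the dark matter mass as a function of the mass and flavor content of the portal neutrino, including $\mathcal O(\alpha_s)$ corrections. We prove from the transport equations that it is at most $1.67$ GeV, in or out of equilibrium, and at least $0.98$ GeV once any lepton flavor equilibrates. Both limits are sharp and hold with or without a dark photon.
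\end{abstract}

\maketitle

\section{Introduction}

The universe contains baryons but almost no antibaryons, and about five times more mass in dark matter than in baryons~\cite{Planck}. The Standard Model (SM) accounts for neither fact.

Electroweak baryogenesis~\cite{KRS} could explain the first, but it needs new CP violation, which electric dipole moments tightly constrain. Asymmetric dark matter~\cite{PV,Zurek} ties the second fact to the first. Darkogenesis~\cite{SZ} joins the two ideas by placing the phase transition and the CP violation in a dark sector.

Hall, Konstandin, McGehee and Murayama~\cite{HKMM} realized this with one dark generation, two dark Higgs doublets and a neutrino portal. Their result has two limitations. First, the dark entropy is removed by a dark photon, whose mass must be placed by hand between $2m_e$ and half the dark pion mass. Second, their two dark matter masses hold only if the portal neutrino is very light or very heavy, the transfer reaches equilibrium, and the plasma is an ideal gas deep in the Higgs phase. The light case also needs all three lepton flavors to equilibrate.

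In this \textit{Letter}, we remove both limitations. We drop the dark $U(1)$ gauge field and show that scalar couplings already allowed in the model dispose of the dark entropy. The same couplings force an invisible Higgs width that a Higgs factory can measure. We then prove that the transferred asymmetry never overshoots its equilibrium value, whatever the portal couplings. This gives a sharp window for the dark matter mass. For a light neutrino we find $0.98$, $1.22$ or $1.33\GeV$ when one, two or three flavors take part. Our numbers include the QCD corrections left open in Ref.~\cite{HKMM}.

The baryogenesis mechanism is that of Refs.~\cite{HKMMS,HKMM}. The first of these has no dark $U(1)$ gauge field, but also no dark matter. Related models use a dark photon~\cite{Ibe,HMMS,Figueroa}, a full mirror sector~\cite{RV}, or gauge bosons shared with the SM~\cite{Blennow}. Dark pion decay through the Higgs is a known idea~\cite{CLS}, as is the use of nucleosynthesis to set collider targets for dark hadrons~\cite{LiTsai}. Closest to our use of it is Ref.~\cite{Fujikura}, which has a GeV-scale transition and non-renormalizable CP violation and transfer. Flavor effects are familiar from leptogenesis~\cite{BCST,EST}. The SM inputs come from Refs.~\cite{BL,BS,Benso}. In particular, the shift of the heavy-neutrino value from $1.63$ to $1.67\GeV$ follows directly from Ref.~\cite{Benso}. To our knowledge, the reduced model, the general mass formula and the window are new.

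\section{Dark-Sector Baryogenesis}

We gauge only $SU(3)'\times SU(2)'$ and keep the matter fields of Ref.~\cite{HKMM},
\begin{gather}
q'\,(3,2)_{1/6},\quad u'_R\,(3,1)_{2/3},\quad d'_R\,(3,1)_{-1/3},\nonumber\\
\ell'\,(1,2)_{-1/2},\quad e'_R\,(1,1)_{-1},\quad N_R\,(1,1)_0,
\end{gather}
with two scalars $\Phi_{1,2}\,(1,2)_{1/2}$. The subscript is dark hypercharge, now an anomaly-free global symmetry. Aligned expectation values of total size $v'$ make the three $W'$ bosons massive. They leave a global dark electric charge unbroken and no massless scalar. Besides the CP-violating two-doublet potential, the interactions are
\begin{align}
-\mathcal L\supset{}&\big[\,Y_{u,a}\,\bar q'\tilde\Phi_a u'_R+Y_{d,a}\,\bar q'\Phi_a d'_R+Y_{e,a}\,\bar\ell'\Phi_a e'_R\nonumber\\
&+Y_{N,a}\,\bar\ell'\tilde\Phi_aN_R+y_\alpha\,\bar\ell_\alpha\tilde HN_R+\text{h.c.}\big]\nonumber\\
&+\big(|H|^2-\tfrac12v^2\big)\lambda_{ab}\,\Phi_a^\dagger\Phi_b ,
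\label{eq:L}
\end{align}
where $\alpha=e,\mu,\tau$ and $v=246\GeV$. No symmetry forbids the last line in Ref.~\cite{HKMM} either. We impose total lepton number, so the dark neutrino $N$ is a Dirac fermion. The dark electron has an $\mathcal O(1)$ Yukawa coupling and is heavier than $N$. The dark quarks are light.

We assume that the two sectors share a temperature, carry no earlier asymmetry, and that a strongly first-order $SU(2)'$ transition precedes the SM crossover. Dark sphalerons then produce equal dark baryon and lepton numbers, $B'=L'$, by the two-doublet mechanism~\cite{FHS}, which needs no abelian gauge field~\cite{HKMMS}. Like Refs.~\cite{HKMMS,HKMM}, we assume that the dark potential can be chosen to give a large enough $B'$. We do not compute it, and it cancels from our predictions.

After the transition, $B'$ is conserved and the portal moves $L'$ into the SM charges $X_\alpha=L_\alpha-B/3$. We measure number densities in units of $T^2/6$, so that a massless Weyl fermion has $n=\mu$. We also divide all densities and chemical potentials by $B'$, which removes the expansion. With $X=\sum_\alpha X_\alpha$, we have $L'+X=1$. At leading order in the portal couplings,
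\begin{equation}
\frac{dX_\alpha}{dt}=|y_\alpha|^2\gamma(T)\,(\mu_N-\mu_\alpha),\qquad X_\alpha(0)=0 .
\label{eq:transport}
\end{equation}
Here $\mu_N$ and $\mu_\alpha$ are conjugate to $L'$ and $L_\alpha$.\footnote{We assume that the dark leptons are in equilibrium among themselves. The slowest process is the helicity flip of a light $N$ on dark quarks, with rate $\sim M_N^2T^3/v'^4$. This far exceeds the Hubble rate until SM sphalerons decouple if $v'\lesssim10\TeV\,(M_N/\text{GeV})^{1/2}$.} Our bounds use only that the rate $\gamma$ is positive and flavor independent.

To close these equations, we first express $\mu_N$ through $X$. A Dirac fermion of mass $zT$ has susceptibility
\begin{equation}
\frac n\mu=\frac{12z^2}{\pi^2}\sum_{j\ge1}(-1)^{j+1}K_2(jz),
\label{eq:chi}
\end{equation}
which falls from $2$ to $0$ as $z$ grows. Call it $\chi_N$ for $N$ and $\chi_e$ for $e'$. Let $\chi_W$ be the susceptibility of the charged dark bosons, and $\mu_Q$ the potential for dark electric charge. The quarks have $n_{u'}+n_{d'}=3$ and $n_{u'}-n_{d'}=6\mu_Q$, so they carry charge $\frac12+3\mu_Q$. With $\kappa=3+\chi_W$, neutrality reads $\frac12+\kappa\mu_Q=\chi_e(\mu_N-\mu_Q)$. Eliminating $\mu_Q$ from $L'=\chi_N\mu_N+\chi_e(\mu_N-\mu_Q)$ gives
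\begin{gather}
\mu_N=\frac{1-\eta-X}{\chi},\label{eq:muN}\\
\chi=\chi_N+\frac{\kappa\chi_e}{\kappa+\chi_e},\qquad \eta=\frac{\chi_e}{2(\kappa+\chi_e)}.\nonumber
\end{gather}

Next we need $\mu_\alpha$. The SM pressure has the form $12p/T^2=\sum_iw_i\mu_i^2+\dots$, where $i$ runs over fermions and the omitted terms involve only the potentials $\mu_Y,\mu_{T_3}$ for gauge charges. Summed over generations, the weights at $\mathcal O(g^2)$ are~\cite{BL,BS}
\begin{align}
w_q&=18-\tfrac12\epsilon_1-\tfrac{27}2\epsilon_2-24\epsilon_3-3\epsilon_t,\nonumber\\
w_u&=9-4\epsilon_1-12\epsilon_3-3\epsilon_t,\nonumber\\
w_d&=9-\epsilon_1-12\epsilon_3,\nonumber\\
w_\ell&=6-\tfrac32\epsilon_1-\tfrac92\epsilon_2,\qquad w_e=3-3\epsilon_1,
\end{align}
with $\epsilon_i=3g_i^2/8\pi^2$ and $\epsilon_t=3y_t^2/8\pi^2$. Sphalerons set $\mu_B=-\bar\mu$, where $\bar\mu=\frac13\sum_\alpha\mu_\alpha$. Therefore
\begin{equation}
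B=-p_1\bar\mu+p_2\mu_Y,\qquad 3L_\alpha=p_3\mu_\alpha-p_4\mu_Y,
\label{eq:BL}
\end{equation}
where
\begin{align}
p_1&=\tfrac19(w_q+w_u+w_d),& p_3&=w_\ell+w_e,\nonumber\\
p_2&=\tfrac1{18}(w_q+4w_u-2w_d),& p_4&=\tfrac12w_\ell+w_e .
\end{align}
The Higgs condensate and the soft bosonic modes enter \Eq{BL} only through $\mu_Y$. We can trade $\mu_Y$ for the known sphaleron conversion factor $C$, defined by $B=-CX$. Using $\sum_\alpha L_\alpha=(1-C)X$, we obtain
\begin{gather}
\mu_\alpha=\sigma X+a\big(X_\alpha-\tfrac13X\big),\label{eq:mualpha}\\
\sigma=\frac{p_4C-p_2(1-C)}{p_1p_4-p_2p_3},\qquad a=\frac3{p_3}.\nonumber
\end{gather}
For an ideal gas, $a=\frac13$ and $\sigma=(4C-1)/3$. In that limit~\cite{KS}
\begin{equation}
C=\frac{4(77+27x^2)}{869+333x^2},\qquad x=\frac{v(T)}{T},
\end{equation}
so $\sigma$ decreases as the condensate grows.

Suppose that $n$ flavors are in equilibrium with $N$ and the others are uncoupled. Setting $\mu_\alpha=\mu_N$ and $X_\alpha=X/n$ for the former gives
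\begin{equation}
\bar X_n=\frac{1-\eta}{1+\chi\sigma_n},\qquad \sigma_n=\sigma+a\Big(\frac1n-\frac13\Big).
\label{eq:Xn}
\end{equation}
As a check, take an ideal gas with $\chi=2$, $\eta=0$ and $n=3$. Then $C\bar X_3=36/133$ for $C=12/37$, and $28/101$ for $C=28/79$, in agreement with Ref.~\cite{HKMMS}.

Dark electrons can only lower $\bar X_n$. At all times, therefore,
\begin{equation}
0<\bar X_n\le Z_n\equiv\frac1{1+\chi_N\sigma_n}.
\label{eq:Zn}
\end{equation}
Neglecting the slow running of the couplings, neither $\chi_N$ nor $\sigma_n$ grows with time, so $Z_n$ is nondecreasing. As in Ref.~\cite{HKMM}, we take the dark electrons to be gone at the temperature $T_*$ where $B$ freezes out, so that $\bar X_n(T_*)=Z_n(T_*)$. This is accurate to about $0.1\%$ for $M_{e'}\gtrsim1.4\TeV$.

We now drop the assumption of equilibrium. Let $n$ of the $y_\alpha$ be nonzero, with arbitrary sizes. A fast flavor can fill up and later lose charge to a slow one, so the individual $X_\alpha$ do overshoot. We claim that their sum does not:
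\begin{equation}
0\le X(t)\le Z_n(t).
\label{eq:bound}
\end{equation}

To prove this, define $ds=a\gamma\,dt$, $k_\alpha=|y_\alpha|^2$ and $u=[\mu_N-(\sigma-a/3)X]/a$. Equations~\eqref{eq:transport}, \eqref{eq:muN} and \eqref{eq:mualpha} become
\begin{align}
\frac{dX_\alpha}{ds}&=k_\alpha(u-X_\alpha),\label{eq:relax}\\
u-\frac Xn&=\frac{1+\chi\sigma_n}{a\chi}\,\big(\bar X_n-X\big).\label{eq:sign}
\end{align}
The first equation has constant coefficients. Its Laplace transform gives $\hat X=K\hat u$, where $K(z)=\sum_\alpha k_\alpha/(z+k_\alpha)$ runs over the coupled flavors. We have $K(0)=n$, and $zK\to k\equiv\sum_\alpha k_\alpha$ at large $z$. Since $K'<0$ on the real axis, $K$ has one simple zero $-\omega_j$ between each pair of adjacent distinct poles. Counting the degree of its numerator shows that there are no other zeros. Hence
\begin{equation}
\frac1{zK(z)}=\frac1k+\frac1{nz}+\sum_j\frac{c_j}{z+\omega_j},
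\end{equation}
with $c_j=-1/[\omega_jK'(-\omega_j)]>0$.\footnote{This is the standard inversion of a completely monotone kernel~\cite{GLS}.} Multiplying by $z\hat X$ and transforming back,
\begin{align}
u-\frac Xn=\frac1k\frac{dX}{ds}+\sum_jc_j\Big[&X(s)\nonumber\\
-\,\omega_j\!\int_0^s\! ds'\,&e^{-\omega_j(s-s')}X(s')\Big].
\label{eq:memory}
\end{align}
Suppose that $X(s_1)>Z_n(s_1)$. Let $s_0>0$ be a point where $X$ is largest on $[0,s_1]$. There $dX/ds\ge0$, and each bracket is at least $X(s_0)e^{-\omega_js_0}>0$. So $u\ge X/n$ at $s_0$, and \Eq{sign} gives
\begin{equation}
X(s_1)\le X(s_0)\le\bar X_n(s_0)\le Z_n(s_1),
\end{equation}
a contradiction. At a negative minimum of $X$, the same argument gives $u\le X/n$ and so $X\ge\bar X_n>0$, again a contradiction. This proves \Eq{bound}.

There is a matching lower bound. Let $n_0\ge1$ flavors be in equilibrium at $T_*$, so that $X_\alpha=u$ for each of them. We use here that $\bar X_n$ does not decrease as the dark electrons leave the plasma.\footnote{This is automatic if the transfer starts after they have left, or if $\chi_W$ is negligible, since $\chi$ and $\eta$ both increase with $\chi_e$. In general it suffices that $\eta$ does not grow. That holds, for example, when no charged dark boson drops out fast enough to raise $\chi_e/\kappa$. The upper bound \eqref{eq:bound} and the equilibrium values \eqref{eq:Xn} do not need this condition.} The proof above then applies with $\bar X_n$ in place of $Z_n$, and \Eq{sign} gives $u\ge X/n\ge0$ at all times. By \Eq{relax}, every $X_\alpha$ is nonnegative, so $X\ge n_0u$ at $T_*$. Equation~\eqref{eq:sign} is an identity for any value of $n$. Using it with $n_0$ gives $X\ge\bar X_{n_0}$. The final baryon number thus obeys
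\begin{equation}
\frac{C}{1+\chi_N\sigma_{n_0}}\;\le\;-\frac B{B'}\;\le\;\frac{C}{1+\chi_N\sigma_n},
\label{eq:sandwich}
\end{equation}
with everything evaluated at $T_*$.

To see when a flavor equilibrates, set $n=1$. Then $dX/dt=R\,(\bar X_1-X)$ with $R=|y|^2\gamma\,(\sigma_1+1/\chi)$. A light $N$ has $\gamma\sim10^{-2}T$~\cite{Besak,GL}, and a heavy one has $R\simeq|y|^2M_N/16\pi$. In both cases $|y|\gtrsim10^{-6}$ is ample. For a light $N$, a flavor with $|y|\lesssim10^{-8}$ is effectively uncoupled.

It remains to insert numbers. Ref.~\cite{Benso} follows the sphalerons through the crossover, with higher-order corrections to the pressure. It finds that the final $B$ is the equilibrium value at $T_*\simeq138\GeV$, with
\begin{equation}
C=0.3328(5).
\end{equation}
The dark plasma raises the Hubble rate by less than $20\%$. The sphaleron rate varies as $e^{0.86\,T/\text{GeV}}$~\cite{Benso}, so $T_*$ moves by only $0.2\GeV$. At the scale $2\pi T_*$ we use $(g_1^2,g_2^2,g_3^2,y_t^2)=(0.13,0.41,1.14,0.74)$. Then $(p_1,\dots,p_4)=(3.724,1.845,8.908,5.946)$, $a=0.337$, and
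\begin{equation}
\sigma_1=0.356,\qquad\sigma_2=0.187,\qquad\sigma_3=0.131 .
\label{eq:sigmas}
\end{equation}
We assign a common error of $0.004$, mostly from varying the scale by a factor of two.\footnote{The top mass adds $-(9m_t^2/\pi^2T^2)\mu_t^2$ to $12p/T^2$, which \Eq{BL} omits. Here $\mu_t=-\bar\mu/3+5\mu_Y/12+\mu_{T_3}/4$. With $\mu_Y\simeq0.64\bar\mu$ and $\mu_{T_3}\simeq0.1\bar\mu$, it is only $-0.04\bar\mu$, and $\sigma$ shifts by about $0.001$.}

\section{Dark Matter and Its Signatures}

The dark leptons decay by $e'\to N\bar u'd'$ and $N\to\text{SM}$. We take $M_N$ above a few GeV, with $N$ decaying before big bang nucleosynthesis (BBN). After dark confinement, baryon--antibaryon pairs annihilate and the dark entropy ends up in pions. With no dark photon, these need another way to decay.

The last line of \Eq{L} provides one. Choose the doublet basis in which the neutral components are $\Phi_1^0=(v'+\phi_1)/\sqrt2$ and $\Phi_2^0=(\phi_2+i\phi_3)/\sqrt2$. The potential contains $h\,\delta_i\phi_i$, where $h$ is the SM Higgs boson and
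\begin{equation}
\delta=vv'\,(\lambda_{11},\ \text{Re}\,\lambda_{12},\ -\text{Im}\,\lambda_{12}).
\end{equation}
We take the dark scalars to be well above $m_h$, with mass matrix $\mathcal M^2$. Integrating them out sets $\phi_i=\xi_ih$ with $\xi=-\mathcal M^{-2}\delta$. The three components of $\delta$ are independent, so $\xi$ can point in any direction, whichever dark potential baryogenesis requires. The Higgs acquires the couplings
\begin{equation}
-\mathcal L\supset h\sum_{q=u',d'}\bar q\,(S_q+i\gamma_5P_q)\,q .
\label{eq:SP}
\end{equation}
For example, $\xi=(0,0,\xi_3)$ and real $Y_{u,2}=Y_{d,2}=Y$ give $S_q=0$ and
\begin{equation}
P_{d'}=-P_{u'}=\xi_3Y/\sqrt2 .
\label{eq:example}
\end{equation}
The quark masses come from $Y_{q,1}$ alone, so $P_q$ is not suppressed by $m_q/v'$. The second doublet and the CP violation that baryogenesis needs are thus also the ingredients for pion decay.

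We set the dark vacuum angle to zero and take $m_{u'}$ slightly above $m_{d'}$. Up to isospin breaking, only $P_-=(P_{u'}-P_{d'})/2$ couples $h$ to a single pion. The axial Ward identity fixes
\begin{equation}
G\equiv\big|\langle0|\bar u'i\gamma_5u'-\bar d'i\gamma_5d'|\pi'^0\rangle\big|=\frac{F'm_{\pi'}^2}{m_{q}},
\end{equation}
in the convention where $F=92\MeV$ in QCD. The neutral pion therefore mixes with the Higgs by an angle $\theta=|P_-|G/m_h^2$. It decays like a light Higgs boson,
\begin{equation}
\Gamma_{\pi'^0}=\theta^2\,\frac{\Gamma_\mu}{B_\mu},\quad
\Gamma_\mu=\frac{m_\mu^2m_{\pi'}}{8\pi v^2}\Big(1-\frac{4m_\mu^2}{m_{\pi'}^2}\Big)^{3/2},
\label{eq:width}
\end{equation}
where $B_\mu$ is the branching ratio of such a scalar to muons.

The charged pions are stable, but $\pi'^+\pi'^-\leftrightarrow\pi'^0\pi'^0$ keeps the three nearly degenerate species equally abundant. As in other confining sectors~\cite{RS}, the unstable one drains the rest. The whole population decays with lifetime
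\begin{equation}
\tau\simeq3/\Gamma_{\pi'^0}.
\label{eq:tau}
\end{equation}
An abundant relic that decays to SM charged pions must have $\tau\lesssim0.02$~s, or it changes the neutron fraction before BBN~\cite{Boyarsky}. If it dominates the energy density, the reheating temperature must exceed $5.96\MeV$~\cite{Barbieri}, or $\tau\lesssim0.014$~s. We use $0.02$~s as a necessary condition and show below that both limits can be met with room to spare.

A brief period of pion domination dilutes $B$ and $B'$ equally. The dark sector holds about a third of the entropy and confines near $0.2\GeV$, so its energy per unit total entropy is below about $70\MeV$. Comparing with the reheating temperature, we estimate that the initial asymmetry needs to be larger by at most a factor of about ten.

\subsection{Dark Antineutron Dark Matter}

Once the neutral pions are gone, the exothermic reactions $\pi'^+\pi'^-\to\pi'^0\pi'^0$ and $\bar p'\pi'^+\to\bar n'\pi'^0$ run only forward. Neutrality gives $n_{\pi'^+}=n_{\pi'^-}+n_{\bar p'}$. If $\langle\sigma v\rangle$ is the smaller of the two rate coefficients, then
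\begin{equation}
\dot n_{\pi'^+}+3Hn_{\pi'^+}\le-\langle\sigma v\rangle\,n_{\pi'^+}^2 .
\end{equation}
Integrating from $T=1\MeV$ bounds the final yield by
\begin{equation}
\frac{n_{\pi'^+}}s\le\frac H{s\langle\sigma v\rangle}\bigg|_{1\MeV}\simeq10^{-15}\,\frac{0.1\GeV^{-2}}{\langle\sigma v\rangle},
\end{equation}
where $s$ is now the entropy density. For hadronic cross sections of this size or larger, charged relics are less than $10^{-5}$ of the dark matter. Their annihilation parameter is $p_{\rm ann}\lesssim10^{-29}\,\text{cm}^3\,\text{s}^{-1}\GeV^{-1}$, well below the CMB limit of $3\times10^{-28}$ in the same units~\cite{Planck}.

The dark matter is therefore the dark antineutron. Its mass is $m_{\bar n'}=(\Omega_c/\Omega_b)\,m_p\,|B/B'|$, with $\Omega_c/\Omega_b=5.364$~\cite{Planck}. If $n$ flavors equilibrate and the rest are uncoupled, the two sides of \Eq{sandwich} meet, and
\begin{equation}
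m_{\bar n'}=\frac{1.675\GeV}{1+\sigma_n\,\chi_N(M_N/T_*)} .
\label{eq:mass}
\end{equation}
Table~\ref{tab:mass} lists some values. For any couplings that bring at least one flavor into equilibrium, \Eq{sandwich} gives
\begin{equation}
0.98\GeV\le m_{\bar n'}\le1.67\GeV .
\label{eq:window}
\end{equation}
The $n=1$ column sweeps out this whole interval, so neither end can be improved. The upper limit holds even if no flavor equilibrates.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{cccccc}
$M_N/T_*$&$\chi_N$&$n=1$&$n=2$&$n=3$&Ref.~\cite{HKMM}\\ \hline
$\ll1$&2&0.98&1.22&1.33&1.36\\
1&1.73&1.04&1.27&1.37&--\\
2&1.16&1.19&1.38&1.45&--\\
4&0.33&1.50&1.58&1.60&--\\
$\gg1$&0&1.67&1.67&1.67&1.63
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:mass}Dark matter mass in GeV for $n$ equilibrated flavors, with $T_*=138\GeV$. All entries share a $1.2\%$ error from $\Omega_c/\Omega_b$. The errors on $C$ and $\sigma_n$ contribute less than $0.7\%$.}
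\end{table}

Flavor matters far more than the radiative corrections. A light $N$ that mixes with a single flavor lowers the mass by $28\%$ from the value in Ref.~\cite{HKMM}, to within about $4\%$ of the nucleon mass. If $N$ is found as a heavy neutral lepton, its mass and mixings $|U_\alpha|=|y_\alpha|v/\sqrt2M_N$ will predict the dark matter mass.

Self-interactions are as in Ref.~\cite{HKMM}, where lattice results~\cite{HAL} were found to satisfy cluster limits for $m_{\pi'}\gtrsim0.4\,m_{\bar n'}$. We choose a spectrum in this range.

\subsection{Invisible Higgs Decays}

The couplings in \Eq{SP} also let the Higgs decay to dark quarks. The resulting hadrons leave the detector. Since $P_{u'}^2+P_{d'}^2\ge2P_-^2$, the leading-order width satisfies
\begin{equation}
\Gamma_{\rm inv}=\frac{3m_h}{8\pi}\sum_q\big(S_q^2+P_q^2\big)\ge\frac{3m_h}{4\pi}P_-^2 .
\end{equation}
Eliminating $P_-$ with Eqs.~\eqref{eq:width} and \eqref{eq:tau} gives
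\begin{equation}
\Gamma_{\rm inv}\,\tau\ge\frac{9\,m_h^5\,B_\mu}{4\pi\,G^2\,\Gamma_\mu},
\label{eq:floor}
\end{equation}
with $G$ renormalized at $m_h$. The scale $v'$, the scalar potential and the mixing angles have all dropped out. The example in \Eq{example} saturates the bound.

We estimate the right side by rescaling QCD with two quarks at the strange mass, $m_q(2\GeV)=93\MeV$. There the pseudoscalar has mass $0.689\GeV$ and $F=0.128\GeV$~\cite{Dowdall}, and the nucleon mass is about $1.5\GeV$~\cite{WL}. Multiplying all scales by $1.12$ gives our reference spectrum,
\begin{equation}
(m_{\bar n'},\,m_{\pi'},\,F')\simeq(1.67,\ 0.77,\ 0.143)\GeV .
\end{equation}
Between $2.2\GeV$ and $m_h$, the two-flavor coupling runs from $\alpha_s'\simeq0.27$ to $0.092$. Using $m_q\propto\alpha_s'^{\,12/29}$ gives $m_q(m_h)\simeq67\MeV$ and $G\simeq1.3\GeV^2$. We allow a $20\%$ error on $G$ for the different sea quarks. At this mass $\Gamma_\mu=5.0\times10^{-9}\GeV$. Dispersive calculations give $B_\mu\approx0.1$, to about a factor of two~\cite{DGL,Winkler}. With a SM Higgs width of $4.1\MeV$, \Eq{floor} becomes
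\begin{equation}
\text{BR}_{\rm inv}\gtrsim0.2\%\;\Big(\frac{B_\mu}{0.1}\Big)\Big(\frac{1.3\GeV^2}{G}\Big)^{2}\Big(\frac{0.02\,\text{s}}\tau\Big).
\label{eq:BR}
\end{equation}

The ATLAS limit is $10.7\%$~\cite{ATLAS}, which leaves a window spanning a factor of about fifty. A study with statistical errors only finds that FCC-ee could discover a new invisible branching ratio of $0.13\%$ at $5\sigma$, or exclude $0.052\%$~\cite{FCC}. For the reference spectrum, the exclusion reach covers the whole window, even with $B_\mu$ halved and $G$ raised by $20\%$.

Lighter dark matter is easier to test. At fixed $m_{\pi'}/m_{\bar n'}$, $G$ scales as $m_{\bar n'}^2$. The floor on $\Gamma_{\rm inv}/\Gamma_h^{\rm SM}$ rises from $0.02B_\mu$ to about $0.07B_\mu$ at $1.33\GeV$ and $0.4B_\mu$ at $0.98\GeV$.\footnote{The floor can be lower for other spectra. A pion near the $f_0(980)$ has a smaller $B_\mu$, and a large pion mass splitting can reduce the factor $3$ in \Eq{tau} toward $1$. A dark scalar near or below $m_h$, or $M_N<m_{\pi'}$, adds decay amplitudes that \Eq{floor} does not include.}

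As an explicit point, take the reference spectrum and \Eq{example} with
\begin{equation}
\xi_3=0.1,\qquad Y=0.03 .
\end{equation}
For $v'=2\TeV$ and dark scalars near $500\GeV$, this needs $|\lambda_{ab}|\sim0.05$. We find $\theta=1.8\times10^{-7}$, $\text{BR}_{\rm inv}\simeq3\%$ and
\begin{equation}
\tau\simeq0.013\,B_\mu\ \text{s}\approx1\ \text{ms}.
\end{equation}
This is ten times shorter than cosmology requires, a margin well beyond the hadronic uncertainties. The pion is too weakly mixed for beam dumps and too heavy for supernovae.

Removing the dark photon has two costs. The dark quarks must couple mainly to the doublet with no expectation value. At the point above $Y_{q,1}/Y_{q,2}\simeq2\times10^{-3}$, and this relaxes to $6\times10^{-3}$ at the floor. Also, the dark photon signals of Ref.~\cite{HKMM}, including those in direct detection, are lost. The phase transition remains a possible source of gravitational waves~\cite{HKMMS}.

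\subsection{Dark Hadrons with a Dark Photon}

The derivation of \Eq{sandwich} used conservation of dark electric charge, but not whether that charge is gauged. It therefore applies unchanged to the model of Ref.~\cite{HKMM}, including its other dark matter candidates. Equations~\eqref{eq:mass} and \eqref{eq:window} then give the total mass per unit of dark baryon number. This is $m_{\bar p'}+m_{\pi'}$ for antiprotons and pions, and $m_{\Delta'}+2m_{\pi'}$ when only one dark quark is light. No component of the dark matter can weigh more than $1.67(2)\GeV$ in any of these cases.

\section{Conclusion}

Neutrino-portal darkogenesis with hadronic dark matter does not need a dark photon. An $SU(3)'\times SU(2)'$ sector with the same matter fields is renormalizable and returns its entropy to the SM in time, through the second Higgs doublet that baryogenesis already requires. BBN then implies a minimum invisible Higgs width, which for our reference spectrum lies within reach of FCC-ee.

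With or without the dark photon, the two known dark matter masses are replaced by \Eq{mass} and by the sharp window from $0.98$ to $1.67\GeV$. The window follows from the transport equations under the stated assumptions, while the numerical floor on the Higgs width also rests on estimated hadronic inputs. A two-flavor lattice value of $G$ would sharpen that floor. Computing the size of the initial asymmetry remains open, here as in the original model.

\end{document}
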